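# On the largest subset in convex position of a random sample

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $M_n$ be the size of the largest subset in convex position among $n$ independent points with density $f$ in $\mathbb R^d$. For every $d\ge2$ we prove, under mild conditions on $f$, that $n^{-(d-1)/(d+1)}M_n$ converges almost surely. This extends to all dimensions a planar theorem of Ambrus and Bárány. The limit is a constant $c_d$ times the maximum of a weighted affine surface area, and the optimal subsets concentrate on the maximizing surfaces. We show that $c_d=d/(4\pi e)+O(\log d)$. We also solve the variational problem for a class of densities including the standard Gaussian, where the limit shape is the ball of radius $\sqrt d$. Among log-concave densities, the limit is largest exactly for the uniform density on an ellipsoid.

## 1 Introduction

Many questions in geometric probability ask for the largest part of a random point set that has a prescribed structure. The best known is the longest increasing subsequence problem, where Hammersley [14] obtained a law of large numbers by superadditivity.

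This paper concerns the random version of the Erdős–Szekeres problem. A finite set in $\mathbb R^d$ is in *convex position* if each of its points is a vertex of its convex hull. Let $M_n$ be the size of the largest such subset of $n$ independent, identically distributed points.

For uniform points in a planar convex body, Ambrus and Bárány [1] showed that $n^{-1/3}EM_n$ converges and that the optimal polygons have a limit shape. Bates and Sen [5] study planar convex chains for non-uniform samples. The argument of [1] cuts a convex curve into arcs, each confined to a triangle, and joins convex chains from consecutive triangles.

For $d\ge3$ and uniform points in a convex body, $M_n$ is known to have order $n^{(d-1)/(d+1)}$. The lower bound comes from random polytopes [20]. The upper bound comes from Bárány's estimate [3] of the probability that a whole sample is in convex position; see [21] for a recent application. That probability has its own literature (see [2, 4, 22] and the references there), but it bounds $M_n$ only from above. To our knowledge, convergence of the normalized $M_n$ was not known for any distribution in any dimension $d\ge3$.

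We prove this convergence in all dimensions, for a class of densities that allows unbounded support. In place of triangles we use a model of point sets lying above a paraboloid. Its boundary condition lets us join any number of pieces and places no constraint on how they are arranged.

We then determine the constant of this model to first order in high dimensions. Finally, we prove sharp inequalities for the variational problem in the limit, which identify the limit shape for Gaussian samples.

Several of the methods have earlier sources. Parabolic scaling is familiar from random polytopes [7], and our upper bound follows the blow-up method of the calculus of variations [12]. The estimate of the constant uses random sampling and sample compression, in the manner of [8, 11]. The sharp inequalities rest on Fathi's entropic form [10] of the Blaschke–Santaló inequality.

## 2 Definitions and main results

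Fix $d\ge2$ and put
$$m:=d-1,\qquad a:=\frac{d-1}{d+1},\qquad b:=\frac1{d+1},$$
so that $a+2b=1$. We write $\|\cdot\|$ for the Euclidean norm, $|\cdot|$ for Lebesgue measure, and $\omega_k$ for the volume of the unit ball in $\mathbb R^k$. For finite $\mathcal X\subset\mathbb R^d$, let $M(\mathcal X)$ be the largest cardinality of a subset in convex position.

Throughout, $f$ is a probability density satisfying the following condition.

**(A)** There is a closed convex set $K$ such that $f$ vanishes off $K$ and its restriction to $K$ is continuous. Moreover, $f(x)=O(\|x\|^{-d-\beta})$ as $\|x\|\to\infty$, for some $\beta>0$.

Thus $f$ is bounded and upper semicontinuous. Let $X_1,X_2,\dots$ be independent with density $f$. Set $\mathcal X_n:=\{X_1,\dots,X_n\}$ and $M_n:=M(\mathcal X_n)$.

Let $C$ be a closed convex set with interior points. Write $\sigma$ for surface measure on $\partial C$, and $\kappa$ for the Gauss curvature, which exists $\sigma$-almost everywhere. For Borel sets $E$ define
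$$\Omega_f(C;E):=\int_{E\cap\partial C}f^a\kappa^b\,d\sigma,\qquad \Omega_f(C):=\Omega_f(C;\mathbb R^d).$$
If $C$ has no interior points, set $\Omega_f(C;\cdot):=0$. Let
$$A(f):=\sup\{\Omega_f(C): C\subseteq K\text{ closed and convex}\},$$
and call $C$ a *maximizer* if it attains the supremum. When $f$ is uniform on a body of unit volume, $A(f)$ is the maximal affine surface area of a convex subset, studied in [4, 13].

Convergence of closed convex sets is in the Painlevé–Kuratowski sense. It coincides with Hausdorff convergence when the limit is nonempty and compact.

**Theorem 2.1.** *There is a constant $c_d\in(0,\infty)$, depending only on $d$, such that the following hold for every $f$ satisfying (A).*

*(i) We have $0<A(f)<\infty$, a maximizer exists, and*
$$n^{-a}M_n\to c_dA(f)\qquad\text{almost surely and in }L^2 .$$

*(ii) Almost surely, the following is true for every choice of sets $S_n\subseteq\mathcal X_n$ in convex position with $\operatorname{card}(S_n)/M_n\to1$. Each subsequence has a further subsequence along which $\operatorname{conv}S_n$ converges to a maximizer $C$, and the uniform probability measure on $S_n$ converges weakly to $\Omega_f(C;\cdot)/A(f)$.*

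**Theorem 2.2.** *As $d\to\infty$,*
$$c_d=\frac d{4\pi e}+O(\log d).$$

**Theorem 2.3.** *Suppose that $f$ satisfies (A).*

*(i) If $f$ is log-concave, then $A(f)\le d\,\omega_d^{2/(d+1)}$. Equality holds if and only if $f$ is uniform on an ellipsoid.*

*(ii) Suppose $f(x)=\exp(-\psi(\|x\|^2))$, where $\psi:[0,\infty)\to(-\infty,\infty]$ is convex and nondecreasing. Then the only maximizer is the centred ball whose radius maximizes $r^d\exp(-\psi(r^2))$.*

**Remarks.** For standard Gaussian points, the theorems give, almost surely,
$$\lim_{n\to\infty}n^{-a}M_n=c_d\,d\,\omega_d\Big(\frac d{2\pi e}\Big)^{ad/2}.$$
The right side is asymptotic to $\sqrt{d/(4\pi)}$ as $d\to\infty$. The optimal polytopes converge to the ball of radius $\sqrt d$, and their vertices become uniformly distributed on its boundary.

For uniform points in a ball, the limit is $c_d\,d\,\omega_d^{2/(d+1)}=d/2+O(\log d)$. The corresponding constant for the mean number of vertices of $\operatorname{conv}\mathcal X_n$ is explicit (see [20]), and by Stirling's formula it too is asymptotic to $d/2$. So in a ball of high dimension, the best subset improves on the vertex set of the whole sample only by a factor $1+o(1)$.

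In the notation of [1], $c_2=\alpha/2$. We do not evaluate $c_d$ for any fixed $d$, and we make no claim about uniqueness of the maximizer for general $f$.

Section 3 treats the parabolic model, defines $c_d$ and proves Theorem 2.2. Section 4 collects general tools. Sections 5 and 6 give the lower and upper bounds, which are combined in Section 7. Theorem 2.3 is proved in Section 8.

## 3 The parabolic model

Write points of $\mathbb R^d$ as $(x,y)\in\mathbb R^m\times\mathbb R$, and let $q(x):=\|x\|^2/2$. Let $U\subset\mathbb R^m$ be bounded and open. Call a finite set $S\subset U\times\mathbb R$ *$U$-admissible* if, for each $(x,y)\in S$, we have $y\ge q(x)$ and there is an affine function $\ell$ with
$$\ell(x)=y,\qquad \ell(x')<y'\ \text{ for all other }(x',y')\in S,\qquad \ell<q\ \text{ on }\mathbb R^m\setminus U. \tag{3.1}$$
Subsets of admissible sets are admissible. Let $N(\mathcal X;U)$ be the largest size of a $U$-admissible subset of $\mathcal X$.

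If $U_1,\dots,U_k$ are disjoint open subsets of $U$, then a union of $U_i$-admissible sets is $U$-admissible. Indeed, a function $\ell$ belonging to $U_i$ lies strictly below $q$ on the other $U_j$. Hence
$$N(\mathcal X;U)\ge\sum_iN(\mathcal X;U_i). \tag{3.2}$$

Let $\mathcal H_\lambda$ be a homogeneous Poisson process of intensity $\lambda$ on $\mathbb R^d$. For $s>0$ and $v\in\mathbb R^m$, the affine map
$$(x,y)\mapsto(sx+v,\ s^2y+s\langle v,x\rangle+q(v))$$
preserves the epigraph of $q$ and has Jacobian $s^{m+2}$. Therefore
$$EN(\mathcal H_\lambda;v+sU)=EN(\mathcal H_{\lambda s^{m+2}};U). \tag{3.3}$$

**Theorem 3.1.** *(i) There is $c_d\in(0,\infty)$ such that, for every bounded open convex $U$, we have $\lambda^{-a}EN(\mathcal H_\lambda;U)\to c_d|U|$ as $\lambda\to\infty$.*

*(ii) As $d\to\infty$, $c_d=d/(4\pi e)+O(\log d)$.*

This is the constant of Theorem 2.1, so part (ii) is Theorem 2.2. We prove (i) in Section 3.2 and (ii) in Section 3.3. Put $Q_L:=(0,L)^m$.

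### 3.1 The number of admissible sets

For a $U$-admissible set $S$, consider the function that equals $q$ off $U$, equals $y$ at $x$ for each $(x,y)\in S$, and is $+\infty$ elsewhere. Let $u_S$ be its greatest convex minorant.

**Lemma 3.1.** *The function $u_S$ is finite, satisfies $u_S\ge q$, and equals $q$ off $U$. Its graph contains $S$. If $R\subseteq S$ then $u_R\ge u_S$. For each $z\in\mathbb R^m$ there is $F\subseteq S$ with at most $d$ points such that $u_F(z)=u_S(z)$.*

**Proof.** The function $q$ is a convex minorant, and so is each $\ell$ in (3.1). Since $U$ is bounded, this gives all but the last assertion. By Carathéodory's theorem, $u_S(z)$ is an infimum over convex combinations of at most $m+1=d$ values of the original function. There are only finitely many subsets of $S$, so the last assertion follows. $\square$

**Lemma 3.2.** *There is $C_0=C_0(d)$ such that, for all $L>0$ and $k\ge1$, the expected number of $Q_L$-admissible $k$-element subsets of $\mathcal H_1$ is at most*
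$$C_0\,(32e\,dL^m/k)^{k/a}.$$

**Proof.** Let $v_k$ be the Lebesgue measure of the set of ordered $k$-tuples that form a $Q_1$-admissible set. It is finite, because admissible points lie between the graphs of $q$ and $u_\emptyset$.

Take $k$ large and put $r:=1/\lfloor(k/2d)^{1/m}\rfloor$. The grid $r\mathbb Z^m$ has at most $k/(2d)$ points in $Q_1$. For a function $u$, let $Iu$ be its piecewise multilinear interpolant on this grid. Let $z=z(x)$ be the grid point nearest to $x$. If $u$ is convex, then
$$2u(z)-Iu(2z-x)\le u(x)\le Iu(x).$$
For an admissible set $S$ of any size, let $W(S)$ be the region over $Q_1$ between these two bounds, with $u=u_S$. It contains $S$, and it depends only on the values of $u_S$ on the grid.

The thickness of this region is
$$w_u(x):=Iu(x)+Iu(2z-x)-2u(z).$$
This expression is linear in $u$, and nonnegative for convex $u$. For $g:=u_S-q$, the function $w_g$ vanishes outside $[-r/2,1+r/2]^m$, and
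$$\int w_g=2\int Ig-2r^m\sum_zg(z)=0 .$$
Also $w_q(x)=r\sum_i|x_i-z_i|\le mr^2/2$. Hence, for all large $k$,
$$|W(S)|\le\tfrac12mr^2(1+r)^m\le m(2d/k)^{2/m}\le16\,d\,k^{-2/m}.$$

Now let $S$ have $k$ points. By Lemma 3.1 there is $F\subseteq S$, with at most $k/2$ points, such that $u_F=u_S$ on the grid. Each $p\in S\setminus F$ then lies in $W(S)=W(S\setminus\{p\})$. Summing over the $k$ points and integrating gives
$$\tfrac12k\,v_k\le k\,v_{k-1}\cdot16\,d\,k^{-2/m}.$$
Thus $v_k\le C_0(32d)^k(k!)^{-2/m}$ for all $k$.

By scaling, the expectation in the lemma is $L^{(m+2)k}v_k/k!$. The bound follows from $1+2/m=1/a$ and $k!\ge(k/e)^k$. $\square$

In particular,
$$P[N(\mathcal H_1;Q_L)\ge k]\le C_02^{-k}\qquad(k\ge64e\,dL^m). \tag{3.4}$$

### 3.2 Existence of the limit

**Proof of Theorem 3.1 (i).** Put $\phi(U):=EN(\mathcal H_1;U)$ and
$$c_d:=\limsup_{L\to\infty}L^{-m}\phi(Q_L).$$
This is finite by (3.4).

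Let $U$ be bounded and open. Pack $LU$ with translates of $Q_l$ and use (3.2) and (3.3). This gives $\liminf_L L^{-m}\phi(LU)\ge|U|\,l^{-m}\phi(Q_l)$ for every $l$. So the lower limit is at least $c_d|U|$, and for cubes the limit exists and has this value.

If $U$ is convex, choose an open cube $Q\supset\overline U$ and apply the lower bound to $Q\setminus\overline U$. By (3.2),
$$\limsup_L L^{-m}\phi(LU)\le c_d|Q|-c_d|Q\setminus\overline U|=c_d|U|.$$
Taking $\lambda=L^{m+2}$ in (3.3) gives the stated convergence.

To see that $c_d>0$, fix $t>0$ and consider the points of $\mathcal H_1$ with $q(x)\le y\le q(x)+t$. Their projections form a Poisson process of intensity $t$ on $\mathbb R^m$. Keep those points whose projection is at distance more than $\sqrt{2t}$ from all the other projections and from $\mathbb R^m\setminus Q_L$.

For a kept point $(x,y)$, let $\ell$ have gradient $x$ and satisfy $\ell(x)=y$. Then $\ell<q$ outside the closed ball of radius $\sqrt{2t}$ about $x$. So the kept points form an admissible set, and
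$$c_d\ge t\exp\big(-t\,\omega_m(2t)^{m/2}\big)>0.\qquad\square \tag{3.5}$$

### 3.3 The constant for large $d$

By Stirling's formula, for each fixed real $j$,
$$(d^{\,j}\omega_m)^{-2/m}=\frac d{2\pi e}+O(\log d). \tag{3.6}$$

For the upper bound we show that a small random part of an admissible set determines a thin region containing nearly all of the set. There are few such regions, so none of them contains many more Poisson points than its volume predicts.

**Proof of Theorem 3.1 (ii).** The lower bound follows from (3.5) and (3.6) on taking $2t=(d^2\omega_m)^{-2/m}$.

For the upper bound, fix a large $d$, put $V:=L^m$, and let $L\to\infty$. Here "admissible" means $Q_L$-admissible.

Rogers [18] proved that $\mathbb R^m$ has a lattice covering by equal balls with density at most $m(\log m)^{O(1)}$. So there is a lattice $\Lambda$, with $d^{-6}$ points per unit volume, whose covering radius $\rho$ satisfies
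$$\omega_m\rho^m\le d^8. \tag{3.7}$$
Translate $\Lambda$ by a uniform random element $\tau$ of a fundamental domain, independent of everything else. Let $z(x)$ be the point of $\Lambda+\tau$ nearest to $x$. For admissible $R$, define
$$u_R^-(x):=u_R(z(x))+\langle\nabla u_R(z(x)),\,x-z(x)\rangle\le u_R(x),$$
$$W_\tau(R):=\{(x,y):x\in Q_L,\ u_R^-(x)\le y\le u_R(x)\}.$$
Convex functions are differentiable almost everywhere. So, almost surely, these gradients exist for all admissible $R\subset\mathcal H_1$.

*Step 1: the volume of the region.* The law of $\zeta:=z(x)-x$ does not depend on $x$, and $\|\zeta\|\le\rho$. For fixed $\zeta$ put
$$\Delta_u(x):=u(x)-u(x+\zeta)+\langle\nabla u(x+\zeta),\zeta\rangle .$$
Then $\Delta_{u_R}\ge0$ and $\Delta_q=\|\zeta\|^2/2$. The function $g=u_R-q$ is Lipschitz and vanishes off $Q_L$. Hence $\Delta_g$ vanishes off $[-\rho,L+\rho]^m$ and has integral zero. So, for each fixed $R$,
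$$E_\tau|W_\tau(R)|\le\tfrac12\rho^2(L+2\rho)^m. \tag{3.8}$$

*Step 2: the number of points in the region.* We claim that, with probability tending to one, every admissible $R\subset\mathcal H_1$ with $\operatorname{card}R\le2d^{-2}V$ satisfies
$$\operatorname{card}\big((\mathcal H_1\setminus R)\cap W_\tau(R)\big)\le(1+1/d)|W_\tau(R)|+V. \tag{3.9}$$
A Poisson variable of mean $w$ exceeds $(1+1/d)w+V$ with probability at most $e^{-V/d}$. This follows from the exponential Markov inequality and $e^{1/d}-1\le d^{-1}+d^{-2}$. By the Mecke formula and Lemma 3.2, the expected number of sets $R$ violating (3.9) is at most
$$O(V)\,(16e\,d^3)^{6V/d^2}e^{-V/d}.$$
Since $d$ is large, this tends to zero.

*Step 3: sampling.* Independently of $\tau$, choose an admissible $S\subset\mathcal H_1$ of size $\min(N(\mathcal H_1;Q_L),\lfloor d^2V\rfloor)$. By (3.4), $E\operatorname{card}S=c_dV+o(V)$.

Form $R$ by keeping each point of $S$ independently with probability $d^{-4}$. Then $\operatorname{card}R\le2d^{-2}V$ with probability tending to one. For $F\subseteq S$ put
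$$B(F):=\{(x,y)\in S:y<u_F^-(x)\}.$$

For large $L$, at most $2d^{-6}V$ points of $\Lambda+\tau$ lie in $Q_L$. By Lemma 3.1 there is $F\subseteq R$, with $\operatorname{card}F\le2d^{-5}V$, such that $u_F=u_R$ on $\Lambda+\tau$. Since $u_F\ge u_R$, their gradients also agree on $\Lambda+\tau$. Hence $B(F)=B(R)$. This set is disjoint from $R$, because $R$ lies on the graph of $u_R$.

Condition on $\mathcal H_1$, $S$ and $\tau$. The number of subsets $F\subseteq S$ of size at most $2d^{-5}V$ is at most $(2d^7)^{2V/d^5}$. If $\operatorname{card}B(F)>V$, the probability that $B(F)$ misses $R$ is at most $e^{-V/d^4}$. Since $d$ is large, the product of these two bounds tends to zero. Therefore
$$P[\operatorname{card}B(R)>V]\to0. \tag{3.10}$$

*Step 4: conclusion.* Each $(x,y)\in S$ has $y=u_S(x)\le u_R(x)$. Hence $S\subseteq B(R)\cup W_\tau(R)$. By (3.9) and (3.10), with probability tending to one,
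$$\operatorname{card}S\le3V+(1+1/d)|W_\tau(R)|.$$
On the remaining event we use $\operatorname{card}S\le d^2V$. The set $R$ is independent of $\tau$, so taking expectations and using (3.8) gives
$$c_d\le3+\tfrac12(1+1/d)\rho^2 .$$
By (3.6) and (3.7), the right side is at most $d/(4\pi e)+O(\log d)$. $\square$

## 4 General results

### 4.1 Hereditary functionals

A measurable property of finite point sets is *hereditary* if it passes to subsets. Let $Z(\mathcal X)$ be the largest size of a subset of $\mathcal X$ with a given hereditary property. Boucheron, Lugosi and Massart [6] showed that $Z=Z(\mathcal X_n)$ satisfies
$$P[|Z-EZ|\ge t]\le2\exp\big(-t^2/(2EZ+t)\big)\qquad(t>0). \tag{4.1}$$
Let $\mathcal P_\lambda$ be a Poisson process with intensity function $\lambda f$.

**Lemma 4.1.** *Let $z_-$ and $z_+$ be the lower and upper limits of $\lambda^{-a}EZ(\mathcal P_\lambda)$ as $\lambda\to\infty$, and suppose $z_+<\infty$. Then $n^{-a}(Z(\mathcal X_n)-EZ(\mathcal X_n))\to0$ almost surely and in $L^2$. Almost surely, all limit points of $n^{-a}Z(\mathcal X_n)$ lie in $[z_-,z_+]$.*

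**Proof.** Adding a point increases $Z$ by $0$ or $1$. Let $\Pi_\lambda$ be a Poisson variable of mean $\lambda$. For $\varepsilon\in(0,1)$,
$$EZ(\mathcal P_{(1-\varepsilon)n})-E(\Pi_{(1-\varepsilon)n}-n)^+\le EZ(\mathcal X_n)\le\frac{EZ(\mathcal P_{(1+\varepsilon)n})}{P[\Pi_{(1+\varepsilon)n}\ge n]} .$$
So the limit points of $n^{-a}EZ(\mathcal X_n)$ lie in $[z_-,z_+]$. The rest follows from (4.1) and the Borel–Cantelli lemma. $\square$

Let $B_s$ be the open centred ball of radius $s$ in $\mathbb R^m$, and put $T_s:=\{(x,y):q(x)\le y\le s^2/2\}$. By (3.1), every $B_s$-admissible set lies in $T_s$.

**Lemma 4.2.** *There is a constant $\gamma=\gamma(f)$ such that each of the following holds almost surely.*

*(i) For a given parallelepiped $P$, $\ \limsup_n n^{-a}M(\mathcal X_n\cap P)\le\gamma|P|^a$.*

*(ii) For all integers $j\ge0$, $\ \limsup_n n^{-a}M(\mathcal X_n\setminus[-2^j,2^j]^d)\le\gamma2^{-j\beta a}$.*

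*(iii) For given $s>0$ and a given invertible affine map $\Phi$, all limit points of $n^{-a}N(\Phi^{-1}\mathcal X_n;B_s)$ lie between*
$$c_d\,\omega_ms^m|\det\Phi|^a\inf_{\Phi T_s}f^a\qquad\text{and}\qquad c_d\,\omega_ms^m|\det\Phi|^a\sup_{\Phi T_s}f^a .$$

*Moreover, $n^{-a}(M_n-EM_n)\to0$ almost surely and in $L^2$.*

**Proof.** Bárány [3] proved that $k$ independent uniform points in a cube are in convex position with probability at most $(C_1k^{-2/m})^k$, where $C_1=C_1(d)$. Hence
$$P[M(\mathcal H_\lambda\cap[0,1]^d)\ge k]\le(eC_1\lambda k^{-1/a})^k .$$
It follows that $EM(\mathcal H_\lambda\cap[0,1]^d)\le C_2\lambda^a$ for $\lambda\ge1$. The same holds for $\lambda<1$, since the expectation is then at most $\lambda$. By affine invariance,
$$EM(\mathcal H_\lambda\cap P)\le C_2(\lambda|P|)^a. \tag{4.2}$$

Part (i) follows from (4.2), the boundedness of $f$ and Lemma 4.1.

On the shell $[-2^{i+1},2^{i+1}]^d\setminus[-2^i,2^i]^d$ we have $f=O(2^{-i(d+\beta)})$. By (4.2), the points of $\mathcal P_\lambda$ in this shell contribute $O(\lambda^a2^{-i\beta a})$ to the mean of $M$. Since $M$ is subadditive, summing over $i\ge j$ and using Lemma 4.1 gives (ii). It also gives $EM(\mathcal P_\lambda)=O(\lambda^a)$, and hence the last assertion.

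For (iii), compare $\Phi^{-1}\mathcal P_\lambda$ on $T_s$ with homogeneous processes of smaller and larger intensity. Then apply Theorem 3.1 (i) and Lemma 4.1. $\square$

### 4.2 Convex surfaces

We use the following standard facts.

Every sequence of closed convex sets has a convergent subsequence, possibly with empty limit. Suppose that $C_n\to C$. Then each compact set disjoint from $C$ is eventually disjoint from $C_n$, and each compact subset of $\operatorname{int}C$ is eventually contained in $\operatorname{int}C_n$. See [17, Chapter 4].

Let $C$ have interior points. By Alexandrov's theorem (see [19]), $\sigma$-almost every $z\in\partial C$ is *normal*. This means that, in suitable orthonormal coordinates with origin $z$, the set $C$ coincides near $z$ with the epigraph of a convex function
$$u(x)=\tfrac12\langle H_zx,x\rangle+o(\|x\|^2).$$
The curvature is $\kappa(z)=\det H_z$. Under the outer unit normal map $\mathbf n$, the image of the measure $\kappa\,d\sigma$ is at most surface measure on the unit sphere (see [15]). In particular, $\kappa^b$ is locally integrable.

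At a normal point, take a positive definite matrix $H\ge H_z$. In these coordinates define
$$\Phi_r(x,y):=(rH^{-1/2}x,\ r^2y),\qquad \alpha_r:=\omega_mr^m(\det H)^{-1/2}.$$
Then
$$\omega_m|\det\Phi_r|^a=(\det H)^b\alpha_r. \tag{4.3}$$
On any fixed bounded set, for small $r$, the set $\Phi_r^{-1}C$ coincides with the epigraph of $u_r(x):=r^{-2}u(rH^{-1/2}x)$. Locally uniformly as $r\to0$, we have $0\le u_r\le q+o(1)$. If $H=H_z$, then $u_r\to q$ locally uniformly.

Finally, let $g$ be locally $\sigma$-integrable. Almost every $z$ is a Lebesgue point of $g$. At such a point, the $\sigma$-averages of $g$ converge to $g(z)$ over any sets that lie within distance $O(r)$ of $z$ and have $\sigma$-measure of order $r^m$.

## 5 The lower bound

**Proposition 5.1.** *For each closed convex $C\subseteq K$, almost surely $\liminf_n n^{-a}M_n\ge c_d\Omega_f(C)$.*

**Proof.** We may assume that $C$ has interior points. Fix $s\in(0,1)$, and put $s':=(1+s)/2$ and $\eta:=(s'-s)^2/5$.

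Let $z$ be a normal point with $f(z)\kappa(z)>0$ which is a Lebesgue point of $f^a\kappa^b$. Take $H=H_z$, and take $r$ so small that $|u_r-q|<\eta$ on $\overline B_2$. Define the cap
$$\Gamma:=C\cap\Phi_r\{y\le1/2\}.$$
It is closed, contains $z$, and has diameter $O(r)$. Also $\sigma(\Gamma)\sim\alpha_r$. Put $\Psi(x,y):=\Phi_r(x,y+\eta)$. Then $\Psi T_s\subseteq\Gamma$.

Let $S$ be $B_s$-admissible, let $(x,y)\in S$, and let $\ell$ be as in (3.1). The set $\{\ell\ge q\}$ is a closed ball inside $B_s$, say with centre $p$ and radius $h$, and
$$q-\ell=\tfrac12\big(\|\cdot-p\|^2-h^2\big).$$
So on $\partial B_{s'}$ we have $q-\ell\ge(s'-s)^2/2>2\eta$, and hence
$$\ell+\eta<q-\eta<\min(u_r,1/2).$$

The convex set $\Phi_r^{-1}C\cap\{(x',y'):y'\le\ell(x')+\eta\}$ therefore misses the cylinder $\partial B_{s'}\times\mathbb R$. It contains $(x,y+\eta)$, so it lies inside this cylinder, where $\ell+\eta<1/2$.

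Thus each point of $\Psi S$ lies in a closed half-space that contains no other point of $\Psi S$ and no point of $C\setminus\Gamma$. Consequently, a union of sets of the form $\Psi S$, taken from disjoint caps, is in convex position.

We have $\Omega_f(C;\Gamma)\sim f(z)^a\kappa(z)^b\alpha_r$, and $f$ is continuous on $C$. By Lemma 4.2 (iii) and (4.3), for each sufficiently small $r$, almost surely
$$\liminf_n n^{-a}N(\Psi^{-1}\mathcal X_n;B_s)\ge s^{m+1}c_d\,\Omega_f(C;\Gamma). \tag{5.1}$$

Let $E_k$ be the set of points $z$ as above with $\|z\|\le k$ and with the eigenvalues of $H_z$ in $[1/k,k]$. The sufficiently small caps at these points satisfy (5.1) and form a Vitali class for $E_k$. They also satisfy $(\operatorname{diam}\Gamma)^m\le C_k\sigma(\Gamma)$ for a constant $C_k$. So $\sum(\operatorname{diam}\Gamma)^m$ is finite for each disjoint family of them.

By the Vitali covering theorem for Hausdorff measure [9, Theorem 1.10], some disjoint sequence of these caps covers $\sigma$-almost all of $E_k$. Summing (5.1) over this sequence gives, almost surely,
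$$\liminf_n n^{-a}M_n\ge s^{m+1}c_d\,\Omega_f(C;E_k).$$
Let $k\to\infty$ and then $s\uparrow1$. $\square$

## 6 The upper bound

Let $\mathcal E$ be the event that all $X_i$ lie in $K$ and that Lemma 4.2 (i)–(iii) hold for all $P$, $s$ and $\Phi$ with rational data. It has probability one. We fix an outcome in $\mathcal E$, so the argument in this section is deterministic.

Let $S_n\subseteq\mathcal X_n$ be in convex position, and put
$$\nu_n:=n^{-a}\sum_{x\in S_n}\delta_x .$$
Suppose that, along some subsequence, $\operatorname{conv}S_n\to C$ and $\nu_n\to\nu$ weakly.

**Proposition 6.1.** *We have $\nu\le c_d\,\Omega_f(C;\cdot)$.*

Any parallelepiped $P$, possibly degenerate, lies in the interior of a rational one of nearly the same volume. So Lemma 4.2 (i) gives
$$\nu(P)\le\gamma|P|^a. \tag{6.1}$$

The points of $S_n$ lie on the boundary of $\operatorname{conv}S_n$. By Section 4.2, $\nu$ is therefore carried by $\partial C$. If $C$ has no interior points, then it lies in a hyperplane, and $\nu=0$ by (6.1). From now on assume that $C$ has interior points.

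**Lemma 6.1.** *The measure $\nu$ is absolutely continuous with respect to $\sigma$.*

**Proof.** Locally, $\partial C$ is the graph of a convex function $u$ on an open ball $O\subset\mathbb R^m$. By inner regularity, it suffices to show that $\nu$ gives no mass to the graph over a compact null set $E\subset O$.

For small $r$ put
$$w(x):=\sum_{v\in\{-1,1\}^m}\big(u(x+rv)-u(x)\big)\ge0 .$$
If $\ell$ is an affine function supporting $u$ at $x$, then $w(x)=\sum_v(u-\ell)(x+rv)$. By convexity, $0\le u-\ell\le w(x)$ on $x+[-r,r]^m$. Hence the graph over a grid cube $Q$ of side $r$ lies in a parallelepiped of volume
$$r^m\min_Qw\le\int_Qw .$$

Fix a smooth $\chi\ge0$ with compact support in $O$ and equal to $1$ near $E$. Then
$$\int\chi w=\int u(x)\sum_v\big(\chi(x-rv)-\chi(x)\big)\,dx=O(r^2).$$
Let $J$ be the number of grid cubes meeting $E$, so that $Jr^m\to0$ as $r\to0$. By (6.1) and Hölder's inequality, the mass of the graph over $E$ is at most
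$$\gamma J^{1-a}\,O(r^{2a})=O\big((Jr^m)^{2b}\big)\to0.\qquad\square$$

The next lemma shows that a thin parabolic shell around $\partial C$ forces the boundary condition in (3.1). Fix a rational $s\in(1,2)$, put $\eta:=(s-1)^2/8$, and define
$$D:=B_1\times(-1,3),$$
$$G_-:=\{\|x\|\le1,\ -1\le y\le q(x)\},\qquad G_+:=\{\|x\|\le2,\ q(x)+\eta\le y\le3\}.$$

**Lemma 6.2.** *Let $\Psi$ be an invertible affine map with $\Psi G_-\cap C=\emptyset$ and $\Psi G_+\subset\operatorname{int}C$. Then*
$$\nu(\Psi D)\le c_d\,\omega_ms^m|\det\Psi|^a\sup_{\Psi T_s}f^a .$$

**Proof.** The hypotheses are open conditions on $\Psi$. The left side is lower semicontinuous in $\Psi$, and the right side is upper semicontinuous. So we may assume that $\Psi$ is rational. For large $n$ in the subsequence, the hypotheses also hold with $\operatorname{conv}S_n$ in place of $C$.

Let $(x,y)\in\Psi^{-1}S_n\cap D$. Then $y>q(x)$. Some supporting hyperplane meets $\Psi^{-1}\operatorname{conv}S_n$ only at $(x,y)$. Since $(x,3)$ is an interior point of this polytope, the hyperplane is the graph of an affine function $\ell$, and the polytope lies above it. In particular, $\ell<q+\eta$ on $\overline B_2$.

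Write $\ell-q=\frac12(h^2-\|\cdot-p\|^2)$, where $\|x-p\|<h$. Suppose $\|x-p\|>1$. Moving from $x$ a unit distance towards $p$ stays in $B_2$ and increases $\ell-q$ by more than $1/2$, which is impossible.

Hence $p\in B_2$, so $h^2<2\eta$, that is, $2h<s-1$. It follows that $\ell<q$ outside $B_s$. Thus $\Psi^{-1}S_n\cap D$ is $B_s$-admissible. Since $\Psi D$ is open, Lemma 4.2 (iii) gives the result. $\square$

**Proof of Proposition 6.1.** By Lemma 6.1 we may write $g:=d\nu/d\sigma$. Let $z$ be a normal point which is a Lebesgue point of $g$. Let $H\ge H_z$ be positive definite. For small $r$, the set $\Phi_r^{-1}\partial C\cap D$ is the graph of $u_r$ over $B_1$. Hence $\sigma(\Phi_rD)\sim\alpha_r$, and
$$\nu(\Phi_rD)/\alpha_r\to g(z). \tag{6.2}$$

By (6.1) and (4.3), $g(z)\le\gamma'(\det H)^b$, where $\gamma'$ does not depend on $H$. If $\kappa(z)=0$, letting $H\to H_z$ shows that $g(z)=0$.

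If $\kappa(z)>0$, take $H=H_z$ and $\Psi(x,y):=\Phi_r(x,y-\eta/2)$. For small $r$ we have $|u_r-q|<\eta/2$ on $\overline B_2$. So Lemma 6.2 applies, and $\Psi D\cap\partial C=\Phi_rD\cap\partial C$. By (4.3), (6.2) and the upper semicontinuity of $f$,
$$g(z)\le c_ds^mf(z)^a\kappa(z)^b .$$
Let $s\downarrow1$. $\square$

## 7 Proof of Theorem 2.1

Taking a small ball on which $f>0$ shows that $A(f)>0$. Apply Proposition 5.1 along a sequence of sets $C$ with $\Omega_f(C)\to A(f)$. This gives, almost surely,
$$\liminf_n n^{-a}M_n\ge c_dA(f). \tag{7.1}$$

Fix an outcome in $\mathcal E$ for which (7.1) holds, and let $S_n$ be as in part (ii) of the theorem. By Lemma 4.2 (i) and (ii), the measures $\nu_n$ have bounded mass and are tight. In particular, $A(f)<\infty$.

Each subsequence has a further subsequence along which $\nu_n\to\nu$ weakly and $\operatorname{conv}S_n\to C\subseteq K$. By (7.1) and Proposition 6.1, along this subsequence,
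$$c_dA(f)\le\lim n^{-a}M_n=\nu(\mathbb R^d)\le c_d\Omega_f(C)\le c_dA(f).$$
All these inequalities are therefore equalities. So $C$ is a maximizer, and Proposition 6.1 forces $\nu=c_d\Omega_f(C;\cdot)$.

This proves part (ii), the existence of a maximizer, and the almost sure convergence in part (i). Convergence in $L^2$ follows from the last assertion of Lemma 4.2. $\square$

## 8 Proof of Theorem 2.3

For a random vector $X$ with density $g$, write $\mathrm{Ent}(X):=-E\log g(X)$. We use Fathi's theorem [10, Theorem 1.1] in the following equivalent form. If $X$ and $Y$ have densities and finite second moments in $\mathbb R^d$, and $EX=0$, then
$$\mathrm{Ent}(X)+\mathrm{Ent}(Y)\le d\log(2\pi)+\sup E\langle X',Y'\rangle, \tag{8.1}$$
where the supremum is over couplings $(X',Y')$ of the two laws. Equality implies that $X$ is Gaussian.

Let $f$ be log-concave, as it is in both parts of the theorem, and let $C$ be a maximizer. Let $\xi$ be a random point of $\partial C$ whose density with respect to $\sigma$ is
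$$p:=f^a\kappa^b/\Omega_f(C).$$
Since $f$ decays exponentially, $\xi$ has finite second moment.

The mean $\bar x:=E\xi$ lies in $\operatorname{int}C$. Otherwise $\xi$ would be confined to a supporting hyperplane, where $\kappa=0$ almost everywhere. So
$$h(x):=\langle x-\bar x,\mathbf n(x)\rangle$$
lies between a positive constant and $\|x-\bar x\|$.

Put $\Sigma:=d\omega_d$ and
$$D_1:=E\log\frac ph(\xi),\qquad D_2:=E\log\frac{p\,h^d}\kappa(\xi).$$
These are finite, because $\int\kappa\,d\sigma\le\Sigma$, $\kappa^b|\log\kappa|=O(1+\kappa)$, and $f$ decays exponentially. They are relative entropies with respect to the cone measures of $C$ and of its polar. Entropies of these cone measures were related to affine surface area in [16].

**Lemma 8.1.** *We have*
$$\log\Omega_f(C)\le a\big(E\log f(\xi)-D_1\big)+2b\log\Sigma .$$
*If equality holds, then $C$ is an ellipsoid centred at $\bar x$, and $p/h$ is constant almost everywhere.*

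**Proof.** Translate so that $\bar x=0$. Since $a+2b=1$ and $a+b=bd$,
$$\log\Omega_f(C)=aE\log f(\xi)-aD_1-b(D_1+D_2).$$
So we must show that $-D_1-D_2\le2\log\Sigma$.

Let $R$ be the norm of a standard Gaussian vector in $\mathbb R^d$, independent of $\xi$. Put
$$X:=R\xi,\qquad Y:=R\,\mathbf n(\xi)/h(\xi).$$
The map $(r,x)\mapsto rx$ is injective on $(0,\infty)\times\partial C$, with Jacobian $r^{d-1}h(x)$. So the density of $X$ at $rx$ is
$$\Sigma(2\pi)^{-d/2}e^{-r^2/2}\,p(x)/h(x). \tag{8.2}$$
Hence
$$\mathrm{Ent}(X)=\tfrac d2\log(2\pi e)-\log\Sigma-D_1 .$$

By the property of the normal map in Section 4.2, the map $(r,x)\mapsto r\mathbf n(x)/h(x)$ sends $r^{d-1}\kappa h^{-d}\,dr\,d\sigma$ to a measure bounded by Lebesgue measure. So $Y$ has a density, and Jensen's inequality gives
$$\mathrm{Ent}(Y)\ge\tfrac d2\log(2\pi e)-\log\Sigma-D_2 .$$

For $x,x'\in\partial C$ we have $\langle x,\mathbf n(x')\rangle\le h(x')$. By Cauchy–Schwarz, the supremum in (8.1) is therefore at most $ER^2=d$. Since $EX=0$, (8.1) gives the required inequality.

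If equality holds, then $X$ is a centred Gaussian vector. Comparing its density with (8.2) along rays shows that $\partial C$ is a level set of a positive definite quadratic form, and that $p/h$ is constant. $\square$

**Proof of Theorem 2.3 (i).** Translate so that $\bar x=0$. Let $T$ be independent of $\xi$, with density $dt^{d-1}$ on $[0,1]$. The Jacobian used above gives
$$\mathrm{Ent}(T\xi)=-D_1-\log d .$$
For $t\in[0,1]$, concavity of $\log f$ and Jensen's inequality give
$$E\log f(t\xi)\ge tE\log f(\xi)+(1-t)\log f(0)\ge E\log f(\xi).$$
Relative entropy is nonnegative, so $\mathrm{Ent}(T\xi)+E\log f(T\xi)\le0$. Together these give $E\log f(\xi)-D_1\le\log d$. By Lemma 8.1,
$$A(f)\le d^a\Sigma^{2b}=d\,\omega_d^{2b}.$$

Suppose equality holds. Then $T\xi$ has density $f$. By the equality case of Lemma 8.1, $C$ is an ellipsoid and $T\xi$ is uniform on $C$.

Conversely, if $f$ is uniform on a ball, then that ball attains the bound. The same holds for ellipsoids, since by Theorem 2.1 the value $A(f)$ is unchanged by invertible affine maps of the sample. $\square$

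**Proof of Theorem 2.3 (ii).** Radial projection from $\bar x$ gives
$$\int_{\partial C}h(x)\|x-\bar x\|^{-d}\,d\sigma\le\Sigma .$$
By Jensen's inequality, $-D_1\le\log\Sigma+d\,E\log\|\xi-\bar x\|$.

Put $r^2:=E\|\xi\|^2$. Two more applications of Jensen's inequality give
$$E\log\|\xi-\bar x\|\le\tfrac12\log(r^2-\|\bar x\|^2)\le\log r,\qquad E\log f(\xi)\le-\psi(r^2). \tag{8.3}$$
By Lemma 8.1,
$$\Omega_f(C)\le\Sigma\,\big(r^de^{-\psi(r^2)}\big)^a .$$
The right side is the value of $\Omega_f$ on the centred ball of radius $r$.

Since $C$ is a maximizer, equality holds throughout, and $r$ maximizes $r^de^{-\psi(r^2)}$. This determines $r$, because $\frac d2\log t-\psi(t)$ is strictly concave in $t$.

Equality in (8.3) gives $\bar x=0$ and $\|\xi\|=r$ almost surely. By the equality case of Lemma 8.1, the support of $\xi$ is all of $\partial C$. Hence $C$ is the centred ball of radius $r$. $\square$
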